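\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\begin{document}
\title{On the optimal convergence condition in space-times of Kantowski-Sachs topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines which linear conditions on the pressures force a spherically symmetric universe of Kantowski-Sachs (KS) topology $S^1\times S^2$ to have a finite lifetime. Homogeneity, an equation of state and initial convergence are not assumed. Under the dominant energy condition, the inequality $\alpha\rho+\beta p_r+2p_t\ge0$ is shown to force a finite lifetime if and only if $\alpha<1$, $\beta>\alpha$ and $2(\beta-\alpha)\ge\max(\alpha,0)^2$. In particular, a bound $p\ge w\rho$ on the mean pressure suffices exactly when $w\ge(1-\sqrt3)/3$. The proof uses a Raychaudhuri equation (RE) weighted by a power of the area radius, together with the second solution of the associated oscillator equation. Finally, an exact domain wall solution shows that an inhomogeneous universe can live for ever under pressure conditions that make every KS model recollapse.
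\end{abstract}

\section{Introduction}
The Raychaudhuri equation (RE) \cite{Ray} turns an inequality on the matter into focusing of geodesics, and it underlies the singularity theorems \cite{HP,HE}. These theorems need initial convergence or a genericity assumption, and they usually produce only one incomplete geodesic. For a closed universe of suitable topology much more is expected. The closed-universe recollapse conjecture \cite{BGT}, in its weak form, asks for a finite \emph{lifetime}, that is, a common upper bound on the lengths of all time-like curves. Every time-like geodesic is then incomplete in both directions.

The Kantowski-Sachs (KS) models \cite{KS} are the simplest anisotropic setting for this question, and their perfect fluid solutions were analysed by Collins \cite{Collins}. Chakraborty and Chakraborty \cite{CC} studied the RE in these models with unequal radial and lateral pressures $p_r$ and $p_t$. Their convergence condition (CC) is $\frac12(\rho+p_r+2p_t)+2\sigma^2\ge0$, where $\rho$ is the energy density and $\sigma$ the shear. They examined its sign under the constraint that shear is proportional to expansion, and they related it to the frequency of a harmonic oscillator. This sign does not decide the lifetime, since a universe may satisfy the CC and still expand for ever.

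The strongest finite lifetime theorems known to us in this setting are due to Burnett \cite{B91,B95}. For KS models he needed only a non-negative sum of pressures. For inhomogeneous spherical universes he assumed the dominant energy condition (DEC) and non-negative pressures, of which $p_r\ge0$ is the part that matters (see also \cite{BR}). Lin and Wald \cite{LW} treated the homogeneous Bianchi IX models. In the opposite direction, Calogero and Heinzle \cite{CH1,CH2} found ever-expanding homogeneous closed models that obey the strong energy condition (SEC), with mean pressure $p=w\rho$ and $-1/3<w<(1-\sqrt3)/3$. These results leave open how much tension a closed universe can carry and still be forced to end, especially when it is not homogeneous.

The present work answers this question for spherical universes of topology $S^1\times S^2$ and for all conditions of the form
\begin{equation}
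\mathcal E:=\alpha\rho+\beta p_r+2p_t\ge0,\qquad\alpha,\beta\in\mathbb R. \label{E}
\end{equation}
We find the exact set of $(\alpha,\beta)$ for which the DEC and (\ref{E}) force a finite lifetime. It includes conditions that allow negative radial pressure and violation of the SEC. It is strictly smaller than the corresponding set for KS models.

Some of the tools are borrowed. Curves maximizing $\int f(r)\,d\tau$, with $r$ the area radius and $\tau$ the proper time, were used by Burnett \cite{B95}. Related weighted comparison arguments appear in \cite{SY,Case}, and the oscillator form of the RE appears in \cite{Tipler}. Burnett's proof starts from an upper bound on $r$, which comes from $p_r\ge0$ and is not available here. We show instead that an eternal universe would have to expand everywhere and become nearly homogeneous, and we then exclude this.

Section 2 derives the weighted RE and Section 3 treats the KS models. Section 4 states the optimal CC and gives the focusing estimates. Sections 5 and 6 complete the proof of sufficiency. Section 7 proves necessity by exact solutions, and Section 8 discusses the results.

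\section{Kinematics of radial flows: Geometry and Physics of the weighted RE}
By a space-time of \emph{KS topology} we mean $Q\times S^2$ with a smooth metric
\begin{equation}
g+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Here $(Q,g)$ is a globally hyperbolic two dimensional space-time whose Cauchy curves are circles, and $r>0$ is a function on $Q$. The surface $Q$ is foliated by smooth space-like Cauchy circles \cite{BS}, and we fix one of them, $S$. Projection to $Q$ does not shorten a time-like curve, so it is enough to work in $Q$. We put $8\pi G=1$ and include any cosmological constant in the stress tensor $T$.

Let $(u,e)$ be an orthonormal frame of $Q$ with $u$ future directed, and write
\begin{equation}
x=u(r),\qquad v=e(r),\qquad h=1-|\nabla r|^2=1+x^2-v^2 .
\end{equation}
Thus $rh/2$ is the Misner-Sharp mass. Put $\rho_u=T(u,u)$, $p_u=T(e,e)$ and $j=T(u,e)$. Let $r_{uu},r_{ue},r_{ee}$ be the components of the Hessian of $r$, and let $K$ be the Gauss curvature of $g$. Einstein's equations read
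\begin{equation}
r_{uu}=-\frac{h+r^2p_u}{2r},\quad r_{ee}=\frac{h-r^2\rho_u}{2r},\quad r_{ue}=-\frac{rj}{2},\quad K=\frac{r_{ee}-r_{uu}}{r}-p_t. \label{EFE}
\end{equation}
The DEC is assumed throughout. It gives $\rho_u\ge|j|$, $\rho_u\ge p_u$ and $\rho_u+p_u\ge2|j|$. The symbols $\rho$ and $p_r$ in (\ref{E}) denote the principal values, defined by
\[
\rho-p_r=\rho_u-p_u,\qquad \rho+p_r=\sqrt{(\rho_u+p_u)^2-4j^2}.
\]
For a fluid they are the rest frame values. They satisfy $\rho\ge|p_r|$ and $\rho_u-\rho=p_u-p_r\ge0$. Hence, if $\alpha+\beta\ge0$, condition (\ref{E}) implies $\mathcal E_u:=\alpha\rho_u+\beta p_u+2p_t\ge0$ in every frame.

Two standard consequences of (\ref{EFE}) will be needed. First, $r_{uu}\pm2r_{ue}+r_{ee}\le0$, so \emph{$r$ is a concave function of the affine parameter along null geodesics of $Q$}. Second, as in \cite{B91},
\begin{equation}
h>0. \label{mass}
\end{equation}
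Indeed, along a space-like Cauchy circle with tangent $e$ one has $e(rh)=r^2(\rho_uv-jx)$. Where $h<1$ we have $|v|>|x|$, so $rh$ cannot increase in the direction of decreasing $r$. If $h\le0$ at one point, then $h\le0$ and $|v|\ge1$ persist in that direction. So $r$ would decrease all the way round the circle, which is impossible.

Now let $0<\alpha\le1$ and $\beta>\alpha$, and define
\begin{equation}
c=\frac{\beta-\alpha}{2},\qquad \gamma=1-\alpha,\qquad \nu=1+\gamma,\qquad k=\alpha+\beta,\qquad \hat g=r^{2\gamma}g. \label{par}
\end{equation}
Lengths in $\hat g$ will be called \emph{weighted}. The curvature of $\hat g$ is $\hat K=r^{-2\gamma}(K-\gamma\Box_g\ln r)$, and (\ref{EFE}) gives
\begin{equation}
\hat K=r^{-2\nu}\Big[(1-2\gamma)h+\gamma+r^2\Big(\frac\alpha2(p_u-\rho_u)-p_t\Big)\Big]. \label{Khat}
\end{equation}
Consider a time-like geodesic of $\hat g$ with $g$-unit tangent $u$, so that $\nabla_uu=-\gamma(v/r)e$. A dot denotes the derivative with respect to its weighted length $s$. Let $J$ be any positive solution of the oscillator (Jacobi) equation
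\begin{equation}
\ddot J=\hat KJ, \label{Jac}
\end{equation}
and put
\begin{equation}
H_1=\frac{\dot J}{J},\qquad H_2=\frac{\dot r}{r}=\frac{x}{r^\nu},\qquad W=\frac{v}{r^\nu},\qquad \Theta=H_1+kH_2 .
\end{equation}
Then
\[
\dot H_1=\hat K-H_1^2,\qquad \dot H_2=-r^{-2\nu}\Big[\frac{h+r^2p_u}{2}+\gamma v^2+\nu x^2\Big].
\]
Combining these with (\ref{Khat}) we obtain the \emph{weighted RE}
\begin{equation}
\dot\Theta+H_1^2+\nu kH_2^2=-r^{-2\nu}\Big(\mathcal C+\frac12r^2\mathcal E_u\Big),\qquad \mathcal C=(c+\gamma)h+\gamma kv^2-\gamma. \label{RE}
\end{equation}
The matter enters only through $\mathcal E_u$. The scalar $\mathcal C$ is geometric, and it is the source of focusing when no initial convergence is assumed.

\section{Kantowski-Sachs space-time and RE}
The KS models have $g=-dt^2+a(t)^2dX^2$ and $r=b(t)$. With $H_a=d\ln a/dt$ and $H_b=d\ln b/dt$, their field equations are
\begin{equation}
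\begin{gathered}
\rho=H_b^2+2H_aH_b+b^{-2},\qquad p_r=-2\frac{dH_b}{dt}-3H_b^2-b^{-2},\\
p_t=-\frac{d(H_a+H_b)}{dt}-H_a^2-H_aH_b-H_b^2 .
\end{gathered} \label{KSeq}
\end{equation}
For any $\alpha,\beta$ put $c=(\beta-\alpha)/2$, $Y=ab^{1+\beta}$ and $\vartheta=d\ln Y/dt$. Then
\begin{equation}
\frac{d\vartheta}{dt}=-H_a^2+(\alpha-1)H_aH_b-(1+\beta+c)H_b^2-\frac{c}{b^2}-\frac{\mathcal E}{2}. \label{KSRE}
\end{equation}
The case $\alpha=\beta=1$ is the RE used in \cite{CC}. In the time $\eta$ defined by $d\eta=dt/b$, equation (\ref{KSRE}) becomes
\begin{equation}
\frac{d^2\ln Y}{d\eta^2}=-c-b^2\Big[\Big(H_a-\frac\alpha2H_b\Big)^2+\Big(c-\frac{\alpha^2}{4}\Big)H_b^2+\frac{\mathcal E}{2}\Big].
\end{equation}

Suppose that $\alpha>0$, $4c\ge\alpha^2$ and $\mathcal E\ge0$. The right side is then at most $-c$, so $\int Y\,d\eta$ is finite. Since $\rho+p_r\ge0$, the ratio $a^{-1}db/dt$ does not increase. Hence $d(b^{1+\beta})/d\eta$ is at most a constant times $Y$, and $b$ is bounded to the future.

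The quadratic form in (\ref{KSRE}) is negative definite, because $(\alpha-1)^2<4(1+\beta+c)$. Therefore $d\vartheta/dt\le-c_1\vartheta^2-c_2$ with $c_1,c_2>0$, and $\vartheta$ can exist only for a finite time. The same holds to the past.

Thus \emph{every KS model with the DEC and (\ref{E}) has a finite lifetime if $\alpha>0$ and $2(\beta-\alpha)\ge\alpha^2$.} No upper bound on $\alpha$ is needed in the homogeneous case.

\section{Convergence Condition in space-times of KS topology}
Without homogeneity the answer is as follows.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\alpha,\beta\in\mathbb R$. Every space-time of KS topology that satisfies the DEC and $\alpha\rho+\beta p_r+2p_t\ge0$ has a finite lifetime if and only if}
\begin{equation}
\alpha<1,\qquad\beta>\alpha,\qquad2(\beta-\alpha)\ge\max(\alpha,0)^2. \label{CC}
\end{equation}

Some special cases, all under the DEC, are listed below.
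\begin{itemize}
\item Take $\beta=1$ and $\alpha=-3w$. The bound $\frac13(p_r+2p_t)\ge w\rho$ forces a finite lifetime exactly when $w\ge(1-\sqrt3)/3$.
\item Take $\beta=0$. The bound $p_t\ge w\rho$ forces a finite lifetime exactly when $w>0$, however negative $p_r$ may be.
\item The pair $(\alpha,\beta)=(\frac12,3)$ satisfies (\ref{CC}). It admits $(p_r,p_t)=(\frac12\rho,-\rho)$, which violates the SEC. It also admits the radial tension $(p_r,p_t)=(-\frac16\rho,0)$, and the two may occur in the same space-time.
\end{itemize}

We now begin the proof that (\ref{CC}) is sufficient. Since
\[
\mathcal E=\alpha(\rho+p_r)+2cp_r+2p_t,
\]
condition (\ref{E}) is preserved when $\alpha$ is increased with $c$ fixed. We may therefore assume
\begin{equation}
0<\alpha<1,\qquad 4c\ge\alpha^2. \label{red}
\end{equation}
We may also use (\ref{RE}), with $\mathcal E_u\ge0$, for any larger value of $\alpha$ up to $1$. By time reversal it suffices to bound the lengths of time-like curves in the future $J^+(S)$. \emph{In Sections 4--6 we suppose that these lengths are unbounded, and we derive a contradiction.}

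For $q\in J^+(S)$ let $\mathcal T(q)$ be the supremum of the weighted lengths of causal curves from $S$ to $q$. We use the following standard facts \cite{ON}. The function $\mathcal T$ is finite and continuous, and along a causal curve it increases by at least the weighted length. For $q\notin S$ it is attained by a time-like $\hat g$-geodesic normal to $S$, with no focal point before $q$. We call such a geodesic a \emph{maximizer}, and its initial point a \emph{foot} of $q$. An interior point of a maximizer has only one foot.

Let $X$ be a parameter on $S$ of period $P$, and let $\Phi(X,s)$ be the normal $\hat g$-geodesic from $X$. Then $\partial_X\Phi=J\hat e$, where $\hat e=r^{-\gamma}e$ and $e$ points towards increasing $X$. This $J$ solves (\ref{Jac}) and is positive on a maximizer before its end point. We use this solution until stated otherwise. Its initial data are bounded because $S$ is compact. The letter $C$ denotes positive constants that may depend on the space-time and on $\alpha,\beta$, but not on the maximizer.

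We first show that the weighted lengths are also unbounded. For $\alpha=1$ we have $\hat g=g$, $k=2+2c$ and $\mathcal C=ch>0$. So (\ref{RE}) gives
\[
\dot\Theta\le-H_1^2-kH_2^2\le-\frac{\Theta^2}{1+k}.
\]
On a maximizer of proper length $\ell\ge2$, the function $\Theta$ is finite on $[0,\ell)$. Hence $\Theta\ge-(1+k)/(\ell-s)$, and $(1+s)\Theta\ge-2(1+k)$ for $s\le\ell/2$. Also
\[
\frac{d}{ds}\big[(1+s)\Theta\big]\le H_1-(1+s)H_1^2+kH_2\le\frac{1}{4(1+s)}+k\frac{d\ln r}{ds}.
\]
Integrating, and using $k\ge2$, we get $r\ge\ell^{-1/8}/C$ for $s\le\ell/2$. For any $\gamma\in(0,1)$ this curve therefore has weighted length at least $\ell^{1-\gamma/8}/C$. Thus
\begin{equation}
\mathcal T\text{ is unbounded for every }\gamma\in(0,1). \label{unb}
\end{equation}

Next let $\alpha<1$ and put $\kappa=\min(c+\gamma,\gamma k)>0$. There are two situations in which $\mathcal C$ is positive.
\begin{itemize}
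\item[(i)] If $\alpha>1/2$, then $k>1$ and $\kappa>\gamma$. By (\ref{mass}),
\[
\mathcal C\ge\kappa(h+v^2)-\gamma=\kappa x^2+\kappa-\gamma .
\]
\item[(ii)] If $|v|\le|x|$ throughout $J^+(S)$, then for any $\alpha\in(0,1)$,
\[
\mathcal C=c+(c+\gamma)(x^2-v^2)+\gamma kv^2\ge\kappa x^2+c .
\]
\end{itemize}
In either situation there is $\kappa'>0$ such that
\begin{equation}
\dot\Theta\le-H_1^2-(\nu k+\kappa)H_2^2-\kappa'r^{-2\nu}\le-\frac{\Theta^2}{n},\qquad n=1+\frac{k^2}{\nu k+\kappa}. \label{foc}
\end{equation}
The last step is the Cauchy-Schwarz inequality. On a maximizer of weighted length $\ell$ it follows that, for a constant $s_0>0$,
\begin{equation}
-\frac{n}{\ell-s}\le\Theta\le\frac{n}{s+s_0},\qquad Jr^k\le C(1+s)^n. \label{Th}
\end{equation}

Integrating (\ref{foc}) over $[\ell/4,3\ell/4]$ gives $\int(H_2^2+r^{-2\nu})\,ds\le C/\ell$. So the oscillation of $\ln r$ on this interval is at most $C$, and $r^{-2\nu}\le C/\ell^2$ at some point of it. Therefore
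\begin{equation}
r^\nu\ge\ell/C\qquad\text{for }\ell/4\le s\le3\ell/4. \label{big}
\end{equation}
Finally, $\epsilon:=1+k/\nu-n$ is positive because $\kappa>0$. By (\ref{Th}), for each $C_1$ there is $C_2$ such that, at the end point of any maximizer and for any $\ell\ge1$,
\begin{equation}
\mathcal T\le\ell\ \text{ and }\ r^\nu\ge\ell/C_1\quad\Longrightarrow\quad J\le C_2\,\ell^{1-\epsilon}. \label{thin}
\end{equation}
Thus, wherever the spheres are large, the radial direction grows more slowly than the weighted age.

\section{Singularity analysis in the inhomogeneous model}
An inhomogeneous universe could collapse in some regions and survive in others. In this section we exclude that possibility. We replace $\alpha$ by $\max(\alpha,3/4)$, keeping $c$ fixed, so that situation (i) applies.

We pass to the universal cover of $Q$. Suppose the two null geodesics through a point meet $S$ at $X=-U$ (the right-moving one) and $X=V$ (the left-moving one). Then $(U,V)$ are global null coordinates with $g=-\Omega^2dU\,dV$. The deck translation is $(U,V)\mapsto(U-P,V+P)$. Concavity of $r$ and (\ref{mass}) become
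\begin{equation}
\partial_U(r_U/\Omega^2)\le0,\qquad\partial_V(r_V/\Omega^2)\le0,\qquad-4r_Ur_V\le\Omega^2. \label{null}
\end{equation}

By (\ref{unb}) there are maximizers of arbitrarily large weighted length $\ell$. Take one, and let $\Gamma$ be its part between $s=\ell/2$ and $s=\ell/2+\delta$, where $\delta=\ell^{1-\epsilon/2}$. Let $(U_1,V_1)$ and $(U_2,V_2)$ be the ends of $\Gamma$. Let $\Delta$ be the closed triangle bounded by $\Gamma$ and the null sides $U=U_1$ and $V=V_2$. On $\Delta$ we have $\ell/2\le\mathcal T\le\ell/2+\delta$, so every causal curve in $\Delta$ has weighted length at most $\delta$. Put $R=\min_\Gamma r$. For large $\ell$, (\ref{big}) gives $R^\nu\ge\ell/C$.

\medskip
\noindent\emph{The spheres are large throughout $\Delta$.} We claim that, for large $\ell$,
\begin{equation}
r>R/2\quad\text{on }\Delta. \label{hoop}
\end{equation}
Each point of $\Delta$ is joined to $\Gamma$ by a past directed segment of constant $U$, and by a future directed segment of constant $V$. Concavity along these segments shows that
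\[
r_V<0<r_U\quad\text{at all points of $\Delta$ where }r<R.
\]
Suppose (\ref{hoop}) fails, and choose $(U_0,V_0)\in\Delta$ with $r=R/2$. There is $V_*<V_0$ with $(U_0,V_*)\in\Delta$ and $r(U_0,V_*)=3R/4$. The function $w(V)=-r(U_0,V)$ has $w'>0$ on $[V_*,V_0]$ and increases there by $R/4$.

Let $(U,V)\in\Delta$ satisfy $U\ge U_0$, $V_*\le V\le V_0$ and $r<R$. By (\ref{null}), $r_U>0$ on the segment from $(U_0,V)$ to this point. Hence $r(U,V)\ge R/2$, and
\begin{equation}
\frac{\Omega^2}{r_U}(U,V)\ge\frac{\Omega^2}{r_U}(U_0,V)\ge4w'(V). \label{Om}
\end{equation}
Starting at $(U_0,V_*)$, follow the time-like vector field $w'(V)\,\partial_U+r_U\,\partial_V$ until $r=R$ or $V=V_0$. One of these happens, because $U$ increases at a rate bounded below and $r\ge R$ on $\Gamma$. Along this curve $r_U\,dU=dw$. With $r_V<0$ and (\ref{Om}) this gives
\[
dr\le dw,\qquad d\tau=\Omega\sqrt{dU\,dV}\ge2\,dw .
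\]
In either case $w$ increases by at least $R/4$. So the curve has proper length at least $R/2$, and weighted length at least $(R/2)^\nu\ge\ell/C$. For large $\ell$ this exceeds $\delta$, a contradiction. This proves (\ref{hoop}).

\medskip
\noindent\emph{The triangle winds round the universe.} By (\ref{hoop}) and (\ref{thin}), every maximizer ending in $\Delta$ has $J\le C\ell^{1-\epsilon}$ at its end point. Let $\Lambda$ be one of the null sides of $\Delta$, and let $F$ be the set of feet of its points. This set is $\sigma$-compact, hence measurable.

For $X$ near a point of $F$, the geodesic $\Phi(X,\cdot)$ crosses the null line containing $\Lambda$ at a unique parameter $s(X)$, which is smooth in $X$. The vector $J\hat e+s'\partial_s\Phi$ is null, so $|s'|=|J|$. The values of $s$ on $F$ include all the values of $\mathcal T$ on $\Lambda$. Hence the increase of $\mathcal T$ along $\Lambda$ is at most
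\[
\int_F|s'|\,dX\le C\ell^{1-\epsilon}|F|.
\]
Suppose the varying null coordinate changes by less than $P$ along $\Lambda$. Then no time-like curve meets two different deck translates of $\Lambda$. So the translates of $F$ are disjoint, and $|F|\le P$.

If this held for both sides, we would have $\delta\le2CP\ell^{1-\epsilon}$, which is false for large $\ell$. So one side contains a future directed segment, from a point $y$ to a point $y'$, along which the varying coordinate changes by exactly $P$. A translate of $y$ is then joined to $y'$ by a null segment of the other family. On this second segment $r>R/2$, by concavity, and $\mathcal T\ge\ell/2$.

The two segments project to a closed curve in $Q$ that meets every null geodesic. Since $R\to\infty$ as $\ell\to\infty$, the function $r$ is unbounded to the future along every null geodesic. Concavity now gives
\begin{equation}
r_U>0,\quad r_V>0,\qquad\text{that is,}\quad x>|v|\quad\text{throughout }J^+(S). \label{exp}
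\end{equation}
Moreover, every point of $J^+(S)$ outside the compact set $J^-(y')\cap J^+(S)$ lies in the future of this closed curve. Such a point has $\mathcal T\ge\ell/2$. Hence the sets $\{\mathcal T\le\text{const}\}\subset Q$ are compact.

Thus an eternal universe obeying (\ref{CC}) would have no trapped spheres, and all its spheres would expand along every causal curve.

\section{Role of inhomogeneity in convergence: A Harmonic Oscillator approach}
We return to the value of $\alpha$ in (\ref{red}), which can only increase $\gamma$. By (\ref{exp}), $r\ge\min_Sr$ on $J^+(S)$. So the new $\mathcal T$ is at least a constant times the old one, and its sublevel sets are again compact.

By (\ref{exp}), situation (ii) applies, and (\ref{foc})--(\ref{thin}) hold with new constants $n$ and $\epsilon>0$. Since $r$ increases along maximizers, (\ref{big}) and (\ref{thin}) give, at the end of any maximizer of length $\ell\ge1$,
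\begin{equation}
r^\nu\ge\ell/C,\qquad J\le C\ell^{1-\epsilon}. \label{all}
\end{equation}

\medskip
\noindent\emph{Decay of the inhomogeneity.} The quantity $W=\hat e(\ln r)$ measures the inhomogeneity seen by a maximizer. We show that
\begin{equation}
|W|\le C\ell^{-1-\epsilon}\quad\text{at the end of any maximizer of length }\ell\ge2. \label{W}
\end{equation}
Let $F_\ell\subset\mathbb R$ be the set of feet of such maximizers. It is periodic and non-empty. It is closed because $\{\mathcal T\le\ell\}$ is compact in $Q$.

Before the end point, the neighbouring normal geodesics define a smooth frame $(u,e)$. In it $\nabla_ee=r^\gamma(H_1-\gamma H_2)u$, so that $e(v)=r_{ee}+r^\gamma(H_1-\gamma H_2)x$. Using (\ref{EFE}),
\[
\hat e(W)=\frac{h-r^2\rho_u}{2r^{2\nu}}+H_2(H_1-\gamma H_2)-\nu W^2 .
\]
Now $\rho_u\ge0$, $h\le1+x^2$ and $k+\gamma=1+\beta>1$. Also $H_2>0$ and $\Theta\le n/s$. Hence, for $s\ge1$,
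\[
\hat e(W)\le\frac{1}{2r^{2\nu}}+H_2\Theta-\frac12H_2^2\le\frac{1}{2r^{2\nu}}+\frac{n^2}{2s^2}\le\frac{C}{s^2}.
\]
Multiply by $J$ and let $s\to\ell$. Regarding $W$ and $r$ at $\Phi(X,\ell)$ as smooth functions of $X$ near $F_\ell$, we obtain from (\ref{all})
\begin{equation}
\partial_XW\le C\ell^{-1-\epsilon},\qquad\partial_X\ln r=JW\qquad\text{on }F_\ell. \label{dW}
\end{equation}

Next let $(X_1,X_2)$ be a component of the complement of $F_\ell$. The level set $\{\mathcal T=\ell\}$ in the cover is a connected curve, since each integral curve of a time-like vector field crosses it exactly once. Its points with a foot $\le X_1$ form a non-empty closed set, and so do its points with a foot $\ge X_2$. These two sets cover the level set, so they share a point $q$.

The two corresponding maximizers to $q$ enclose a region in which $\mathcal T<\ell$ except at $q$. The maximizers from $X_1$ and $X_2$ cannot cross them, so they also end at $q$. The one from $X_1$ arrives from the left, so its frame is boosted to the right relative to the other. The derivative of $v$ with respect to the boost parameter is $x>0$. Therefore $W(X_2)\le W(X_1)$.

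Extend $W$, $\ln r$ and the coordinate $V$ of $\Phi(X,\ell)$ linearly across each such gap. This gives Lipschitz functions of $X$, of which the last two are constant on the gaps. The extension of $W$ is periodic, and its derivative is at most $C\ell^{-1-\epsilon}$ almost everywhere. So its oscillation is at most $CP\ell^{-1-\epsilon}$.

Since $V$ gains $P$ in each period, $J>0$ on a subset of $F_\ell$ of positive measure. Since $\ln r$ is periodic, the integral of $JW$ over one period of $F_\ell$ vanishes. Hence $W$ cannot have a strict constant sign, and (\ref{W}) follows.

\medskip
\noindent\emph{The second solution of the oscillator.} Modulo the period, the sets $F_\ell$ are compact, non-empty and decreasing in $\ell$. So there is a geodesic that is a maximizer for all $s\ge0$, and $J>0$ along it. Replace $J$ by the second solution of (\ref{Jac}),
\begin{equation}
J_*=J\Big(1+\int_0^sJ^{-2}\,ds'\Big),\qquad\text{which satisfies}\qquad\int_0^\infty J_*^{-2}\,ds\le1. \label{Wr}
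\end{equation}
The bound holds because $-J_*^{-2}$ is the derivative of $(1+\int_0^sJ^{-2})^{-1}$. From now on $H_1$ and $\Theta$ are formed with $J_*$. Inequality (\ref{foc}) holds on all of $[0,\infty)$, which forces $\Theta\ge0$.

We have $\mathcal C\ge c+(c+\gamma)(x^2-v^2)$. The condition $4c\ge\alpha^2$ is the same as $c+\gamma\ge\nu^2/4$, and this is the only place where it is used. Thus (\ref{RE}) gives
\begin{equation}
\dot\Theta\le-H_1^2-\Big(\nu k+\frac{\nu^2}{4}\Big)H_2^2-c\,r^{-2\nu}+(c+\gamma)W^2. \label{fin}
\end{equation}
Define
\[
\psi(s)=(c+\gamma)\int_s^\infty W^2ds',\qquad L=r^\nu(\Theta+\psi)\ge0,\qquad D=H_1-\frac\nu2H_2 .
\]
By (\ref{W}), $\psi=O(s^{-1-2\epsilon})$, so $\psi$ is integrable. From (\ref{fin}),
\[
\dot L\le r^\nu\big(-D^2+\nu H_2\psi\big)-c\,r^{-\nu}.
\]
Since $H_2>0$, we have $\nu H_2\le2(k+\frac\nu2)H_2=2(\Theta-D)$. Also $-D^2-2D\psi\le\psi^2$. Hence
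\begin{equation}
\dot L\le2\psi L-c\,r^{-\nu}.
\end{equation}

By Gronwall's inequality $L$ is bounded above. As $L\ge0$, the same inequality gives $\int_0^\infty r^{-\nu}ds<\infty$. Consequently
\[
\int_0^\infty\Theta\,ds\le\int_0^\infty Lr^{-\nu}ds<\infty .
\]
Since $\Theta=d\ln(J_*r^k)/ds$, the product $J_*r^k$ is bounded. As $r\ge\min_Sr$, the solution $J_*$ is itself bounded. This contradicts (\ref{Wr}), and so (\ref{CC}) forces a finite lifetime.

\section{Avoidance of the future singularity: exact solutions}
It remains to give an eternal space-time with the DEC and (\ref{E}) whenever (\ref{CC}) fails. There are three cases.

\medskip
\noindent\emph{Case $\beta\le\alpha$.} The static KS model $a=b=1$ has $\rho=1$, $p_r=-1$ and $p_t=0$. It satisfies the DEC, and $\mathcal E=\alpha-\beta\ge0$.

\medskip
\noindent\emph{Case $0<\alpha<1$ and $0<4c<\alpha^2$.} Take $a=t^{\alpha/2}$ and $b=\lambda t$ for $t>0$. This is a self-similar KS model of the kind found in \cite{CH2}. By (\ref{KSeq}),
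\begin{equation}
t^2\rho=1+\alpha+\lambda^{-2},\qquad t^2p_r=-1-\lambda^{-2},\qquad t^2p_t=-\alpha^2/4 .
\end{equation}
The DEC holds, and $t^2\mathcal E=\alpha^2/2-2c(1+\lambda^{-2})$ is positive for large $\lambda$. This model expands for ever, although it obeys the SEC and therefore the CC of \cite{CC}.

\medskip
\noindent\emph{Case $\alpha\ge1$ and $c>0$.} Here Section 3 shows that a homogeneous example need not exist. We construct a smooth analogue of the thin spherical domain walls of \cite{IS}. Fix $M\ge6c$. Let $f$ be the smooth even function with $f(0)=0$ and
\[
f'(\chi)=\tanh\frac{\chi}{1-\chi^2}\quad(|\chi|<1),\qquad f'(\chi)=\pm1\quad(\pm\chi\ge1).
\]
It satisfies $f''\ge1-f'^2\ge0$. Put
\begin{equation}
g=-N^2dt^2+A^2d\chi^2,\qquad N^2=2+\frac{2M}{r},\qquad A^2=1+\frac{4M}{r}.
\end{equation}
Here $r=\mathcal R(t-f(\chi))$ for $t>f(\chi)$, where $\mathcal R$ solves $\mathcal R'=N(\mathcal R)A(\mathcal R)$ with $\mathcal R(0)=2M$. In this region $r>2M$, $A\le N$ and $AN\le3$.

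In the frame $u=\partial_t/N$, $e=\partial_\chi/A$ one finds $x=A$, $v=-f'N$, $r_{ue}=0$ and
\begin{gather*}
h=\frac{2M}{r}+(1-f'^2)N^2,\qquad r_{uu}=-\frac{(2-f'^2)M}{r^2},\\
r_{ee}=\frac{(2-f'^2)M}{r^2}-\frac{Nf''}{A},\qquad K=\frac{2(2-f'^2)M}{r^3}-\frac{Mf''}{ANr^2}.
\end{gather*}
Then (\ref{EFE}) gives $j=0$ and
\begin{equation}
\rho=\frac{2(1-f'^2)}{r^2}+\frac{2Nf''}{Ar},\quad p_r=-\frac{2(1-f'^2)}{r^2},\quad p_t=-\frac{Nf''}{Ar}+\frac{Mf''}{ANr^2}. \label{wall}
\end{equation}
Since $M/r<N^2$, the DEC holds. Further,
\begin{equation}
\mathcal E\ge\rho+p_r+2p_t+2cp_r=\frac{2}{r^2}\Big[\frac{Mf''}{AN}-2c(1-f'^2)\Big]\ge0 .
\end{equation}

We now close up the space. Each end $\pm\chi>1$ is part of a Schwarzschild exterior of mass $M$, with static time $t_s$ given by
\[
dt_s=dt+\frac{A\,dr}{N(1-2M/r)}.
\]
In particular, $t\to+\infty$ as $r\to2M$ with $t_s$ bounded below.

Start with a segment $t=t_1$, $|\chi|\le2$, where $t_1>f(2)$. Continue it at both ends as a smooth space-like curve that eventually follows a line of constant $t_s$ down to $r=2M$. Identify the two ends with parts of the two exteriors of one Kruskal space-time, so that these lines join smoothly at the bifurcation sphere. This gives a space-like circle $S$. Keep a thin collar of $S$ together with its future, including the black hole. The circle $S$ separates this manifold and is therefore acausal. Its domain of dependence is then open and globally hyperbolic \cite{ON}. It is a space-time of KS topology that obeys the DEC and (\ref{E}).

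This domain contains the line $\chi=0$, $t\ge t_1$. Indeed, a past directed causal curve from $(t_2,0)$ cannot enter the black hole or its horizon. Until it meets $S$, it stays in the part of $J^+(S)$ outside the black hole where $t\le t_2$. That part is compact, because $t\to+\infty$ at the horizon. Since $t$ has a time-like gradient, an inextendible curve must leave this part, and so it meets $S$.

The line $\chi=0$ has infinite length, since $N>1$. This completes the proof of the Theorem.

\section{Conclusion and Discussion}
The present work gives a necessary and sufficient condition, (\ref{CC}), for a pressure bound of the form (\ref{E}) to end every spherical universe of KS topology that obeys the DEC. In comparison with \cite{CC}, it needs no homogeneity, no relation between the scale factors, no equation of state and no initial convergence. Its conclusion concerns all time-like curves.

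For this topology the Theorem extends Burnett's finite lifetime result \cite{B91,B95} from non-negative pressures to the largest possible family of bounds (\ref{E}). For the mean pressure, the constant $(1-\sqrt3)/3$ that Calogero and Heinzle \cite{CH1} met in homogeneous counterexamples turns out to be the exact threshold, with the end point included, even in the inhomogeneous class.

Burnett's purely radial condition $p_r\ge0$ is not of the form (\ref{E}), and the Theorem does not contain it. The wall shows, however, that this condition is sharp. By (\ref{wall}), $|p_r|\le\rho/(2M)$ in the units used there, and $M$ may be arbitrarily large. So no bound $p_r\ge-w\rho$ with $w>0$ forces a finite lifetime.

The two boundaries in (\ref{CC}) have different origins. The parabola $2(\beta-\alpha)=\alpha^2$ is set by homogeneous anisotropic expansion, and for $\alpha<1$ inhomogeneity cannot move it. The line $\alpha=1$ is set by domain walls. For $\alpha\ge1$ and $2(\beta-\alpha)\ge\alpha^2$, every KS model has a finite lifetime while the wall universe does not. The homogeneous RE therefore gives the wrong answer for this range of matter.

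The proof is by contradiction and provides no numerical bound on the lifetime. It also does not show that the curvature diverges at the end. Spherical universes of topology $S^3$ are not covered, because the weighted metric degenerates at a centre of symmetry.

\begin{thebibliography}{99}
\bibitem{Ray} A.~Raychaudhuri, Phys. Rev. \textbf{98}, 1123 (1955).
\bibitem{HP} S.~W.~Hawking and R.~Penrose, Proc. Roy. Soc. Lond. A \textbf{314}, 529 (1970).
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, ``The Large Scale Structure of Space-Time,'' Cambridge University Press, 1973.
\bibitem{BGT} J.~D.~Barrow, G.~J.~Galloway and F.~J.~Tipler, Mon. Not. Roy. Astron. Soc. \textbf{223}, 835 (1986).
\bibitem{KS} R.~Kantowski and R.~K.~Sachs, J. Math. Phys. \textbf{7}, 443 (1966).
\bibitem{Collins} C.~B.~Collins, J. Math. Phys. \textbf{18}, 2116 (1977).
\bibitem{CC} M.~Chakraborty and S.~Chakraborty, ``On the consequences of Raychaudhuri equation in Kantowski-Sachs space-time,'' arXiv:2312.11134.
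\bibitem{B91} G.~A.~Burnett, ``Incompleteness theorems for the spherically symmetric spacetimes,'' Phys. Rev. D \textbf{43}, 1143 (1991).
\bibitem{B95} G.~A.~Burnett, ``Lifetimes of spherically symmetric closed universes,'' Phys. Rev. D \textbf{51}, 1621 (1995), arXiv:gr-qc/9409011.
\bibitem{BR} G.~A.~Burnett and A.~D.~Rendall, ``Existence of maximal hypersurfaces in some spherically symmetric spacetimes,'' arXiv:gr-qc/9508001.
\bibitem{LW} X.~Lin and R.~M.~Wald, Phys. Rev. D \textbf{40}, 3280 (1989).
\bibitem{CH1} S.~Calogero and J.~M.~Heinzle, ``On closed cosmological models that satisfy the strong energy condition but do not recollapse,'' arXiv:1002.1913.
\bibitem{CH2} S.~Calogero and J.~M.~Heinzle, ``Bianchi cosmologies with anisotropic matter: locally rotationally symmetric models,'' arXiv:0911.0667.
\bibitem{SY} Y.~Shen and R.~Ye, ``On the geometry and topology of manifolds of positive bi-Ricci curvature,'' arXiv:dg-ga/9708014.
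\bibitem{Case} J.~S.~Case, J. Geom. Phys. \textbf{60}, 477 (2010).
\bibitem{Tipler} F.~J.~Tipler, Phys. Rev. D \textbf{17}, 2521 (1978).
\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Commun. Math. Phys. \textbf{257}, 43 (2005).
\bibitem{ON} B.~O'Neill, ``Semi-Riemannian Geometry,'' Academic Press, 1983, Chapters 10 and 14.
\bibitem{IS} J.~Ipser and P.~Sikivie, Phys. Rev. D \textbf{30}, 712 (1984).
\end{thebibliography}
\end{document}
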